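# The Minimax Regret of Nonparametric Empirical Bayes on Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast a data-driven denoiser on a compact Riemannian manifold of dimension $m$ can approach the risk of the Bayes denoiser, the posterior Fréchet mean, when nothing is assumed about the prior. Existing guarantees concern a first-order surrogate whose regret need not vanish. For Riemannian Gaussian noise of fixed scale $\sigma$ on a sphere or projective space, including $\mathrm{SO}(3)$, we prove a dichotomy. Outside a discrete set of scales the minimax regret is $n^{-2/(m+4)}$ up to a logarithmic factor, and on that set, which accumulates at zero, no procedure is consistent. On every compact manifold, no smooth positive likelihood admits a polynomial rate, and the minimax regret for heat-kernel noise is of exact order $1/\log n$. These rates also hold for compound decisions. Finally, on every compact manifold, when $\sigma\to0$ and $n\ge\sigma^{-m}$ is polynomial in $1/\sigma$, the minimax regret for Riemannian Gaussian noise is $\sigma^{2-m+o(1)}/n$, and nonparametric maximum likelihood attains it.

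## 1. Introduction

Let $\mathcal M$ be a compact connected Riemannian manifold without boundary, of dimension $m\ge1$ and with distance $d$. A latent point $\Theta\in\mathcal M$ is drawn from an unknown prior $G$, and we observe a point $X\in\mathcal M$ with conditional density $p_\Theta$. The main example is the Riemannian Gaussian likelihood
$$p_\theta(x)\propto \exp\big(-d^2(x,\theta)/2\sigma^2\big).$$
A denoiser $\delta:\mathcal M\to\mathcal M$ has risk $R_G(\delta)=\mathbb E\,d^2(\delta(X),\Theta)$. This is smallest for the *Bayes denoiser* $\delta_{\mathcal B}$, which returns a Fréchet mean of the posterior.

The basic question of empirical Bayes theory is whether $n$ independent copies of $X$ can replace knowledge of $G$. It is measured by the *regret* and the *minimax regret*,
$$\mathrm{Reg}_G(\delta)=R_G(\delta)-R_G(\delta_{\mathcal B}),\qquad \mathfrak R_n=\inf_{\hat\delta}\sup_G\ \mathbb E\,\mathrm{Reg}_G(\hat\delta).$$
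The infimum is over denoisers built from $X_1,\dots,X_n$, possibly with randomization. The supremum is over all probability measures on $\mathcal M$.

Jaffe, Santoro and Sen [10] introduced this denoising problem. Since their Tweedie formula does not identify $\delta_{\mathcal B}$, they work with the *tangential* denoiser $\delta_{\mathcal T}(x)=\mathrm{Exp}_x(\sigma^2\nabla\log f(x))$, where $f$ is the density of $X$. They show that its regret is $O(\sigma^5)$ when $G$ has a positive $C^1$ density. They then estimate $\delta_{\mathcal T}$ under Sobolev assumptions, with a matching lower bound on the circle.

More data cannot remove the gap between $\delta_{\mathcal T}$ and $\delta_{\mathcal B}$. For example, if $G$ is uniform on $\{-1,1\}\subset\mathbb R/2\pi\mathbb Z$, then $\delta_{\mathcal T}(\pi)=\pi$ and $\delta_{\mathcal B}(\pi)=0$ for every $\sigma$. So it remained open whether the Bayes risk can be attained, and how fast. We address this question directly. In doing so we also treat three directions raised in [10]: $g$-modeling, compound decisions, and other likelihoods.

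### 1.1 Summary of Results

Our main results are collected below. The two-point homogeneous spaces are the spheres and the projective spaces, and $\Sigma$ is a discrete subset of $(0,\infty)$ that accumulates at zero.

| Manifold | Likelihood | Order of $\mathfrak R_n$ | Theorem |
|---|---|---|---|
| two-point homogeneous | Riemannian Gaussian, $\sigma\notin\Sigma$ | $n^{-2/(m+4)}$, up to $(\log n)^{2/(m+4)}$ | 3.6 |
| two-point homogeneous | Riemannian Gaussian, $\sigma\in\Sigma$ | $1$ | 3.6 |
| arbitrary | heat kernel | $1/\log n$ | 3.8 |
| $\mathbb S^m$ | von Mises–Fisher | $(\log\log n/\log n)^2$ | 3.8 |
| arbitrary | Riemannian Gaussian, $\sigma\to0$, $\sigma^{-m}\le n\le\sigma^{-A}$ | $\sigma^{2-m+o(1)}/n$ | 3.11 |

In [10], slow rates are attributed to the singularity of the likelihood at the cut locus. For the Bayes denoiser, the obstacle is the singularity of the *loss*. The singularity of the likelihood helps, and without some such singularity no polynomial rate is possible.

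The fixed-noise rates rest on one principle, valid on every compact manifold: the Laplace–Beltrami coefficients of $G$ up to frequency $N$ determine a denoiser with regret $O(N^{-2})$, and they can do no better.

The upper bound is not immediate. The loss is only Lipschitz, so truncating $G$ can change the posterior loss by $N^{-1}$, and the posterior Fréchet mean may be non-unique or degenerate. We show that the truncation error can be large only at actions that are already bad. For the lower bound, we start from a point mass and hide a mass of order $1/N$ on one side or the other of its cut locus.

### 1.2 Related Literature

For Euclidean Gaussian noise and light-tailed priors, the minimax regret is $1/n$ up to logarithms, and the nonparametric maximum likelihood estimator (NPMLE) attains this rate [11, 20]. Sharp logarithmic factors for bounded priors on the line are found in [19, 1, 9]. Theorem 3.11 follows the strategy of Jiang and Zhang [11], which bounds regret by Hellinger distance. It uses a Riemannian substitute for the classical expression of posterior moments through derivatives of $f$ [3].

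Kang, Polyanskiy and Teh [12] show that posterior means of nonsmooth functionals have logarithmic rates in the normal and Poisson models. This is the closest analogue of Theorem 3.8. Our lower bounds match moments, in the tradition of [15].

Spectral estimation of a prior on the sphere goes back to Healy and Kim [7], with rates for smooth priors in [13]. We use an estimator of the same kind. What is new is the analysis of the resulting denoiser.

The cut locus of a Fréchet mean has zero mass [8, 14, 16]. Lemma 3.2 is a quantitative relative of this fact and, like the proof in [16], relies on semiconcavity. It also uses Glaeser's argument [6] for square roots of nonnegative functions.

The geodesic Gaussian kernel on the circle is never positive definite [2]. In work on generative models, Nurgulan et al. [17] show that it is degenerate for at most countably many scales on spheres and tori, and for infinitely many on tori. Lemma 3.1 sharpens this, and Theorem 3.6 shows that degeneracy prevents denoising.

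## 2. Geometric Background

**Basics.** We normalize the volume $dx$ to have total mass one, and write $[\theta]$ for the point mass at $\theta$. Every likelihood is assumed continuous and strictly positive on $\mathcal M\times\mathcal M$. For a finite signed measure $\mu$, set
$$f_\mu(x)=\int p_\theta(x)\,d\mu(\theta),\qquad \Phi^\mu_x(a)=\int d^2(a,\theta)\,p_\theta(x)\,d\mu(\theta).$$
With $E_x(a)=\Phi_x^G(a)-\min\Phi^G_x$, we have $\mathrm{Reg}_G(\delta)=\int E_x(\delta(x))\,dx$. Minimizers are always chosen measurably. Except in Theorem 3.11, constants may depend on $\mathcal M$ and the likelihood, and rates are stated for large $n$. Constants never depend on $G$.

**Semiconcavity.** If $\gamma:[0,1]\to\mathcal M$ is a minimizing geodesic from $a$ to $\theta$, we call $(\xi,\zeta)=(-2\dot\gamma(0),2\dot\gamma(1))$ a *supergradient* at $(a,\theta)$. By the second variation formula (see [22, Chapter 10]), there is $\Lambda>0$, depending only on $\mathcal M$, such that for all tangent vectors $u,v$,
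$$d^2(\mathrm{Exp}_a u,\mathrm{Exp}_\theta v)\le d^2(a,\theta)+\langle\xi,u\rangle+\langle\zeta,v\rangle+\Lambda(|u|^2+|v|^2).\tag{1}$$

**Laplace–Beltrami Operator.** Let $\phi_j$ be a real orthonormal eigenbasis of $\Delta\ge0$, with eigenvalues $\lambda_j$. We call $\sqrt{\lambda_j}$ the *frequency* of $\phi_j$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and let $\Pi_N=\chi(\Delta/N^2)$ for $N\ge1$. For each integer $k\ge1$ we have the standard kernel and approximation bounds [5, 18]
$$|\Pi_N(\theta,y)|+N^{-1}|\nabla_\theta\Pi_N(\theta,y)|\lesssim_k N^m(1+Nd(\theta,y))^{-k},\tag{2}$$
$$\|u-\Pi_Nu\|_\infty\lesssim_k N^{-k}\|u\|_{C^{k-1,1}}.\tag{3}$$
By (2), the $\Pi_N$ are uniformly bounded on $L^\infty$, and $\|u\|_\infty\lesssim N^{m/2}\|u\|_2$ if $u$ has frequencies at most $N$.

**Two-Point Homogeneous Spaces.** These are the spheres, the real, complex and quaternionic projective spaces, and the Cayley plane. We scale them to have diameter $\pi$, so that all geodesics have period $2\pi$. The cut locus has codimension $q=m,1,2,4,8$, respectively. We use the following facts [4, 5].

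- The distance $r$ from a fixed point has density proportional to $\sin^{m-1}(r/2)\cos^{q-1}(r/2)$.
- The $k$th eigenspace has frequency $\asymp k$ and dimension $d_k\asymp(1+k)^{m-1}$. Its radial element $\varphi_k$ is the Jacobi polynomial $P_k^{(m/2-1,\,q/2-1)}(\cos r)$, scaled so that $|\varphi_k|\le\varphi_k(0)=1$.
- A kernel $F(d(x,\theta))$ acts on this eigenspace by the scalar $\hat F_k=\int F\varphi_k$. The component of $F(d(x,\cdot))$ in this eigenspace has squared norm $d_k\hat F_k^2$.
- A product of two functions with frequencies at most $N$ has frequencies at most $CN$.

## 3. Statistical Theory

All proofs are given in Appendix A.

### 3.1 Riemannian Gaussian Mixtures

Define $Kw(\theta)=\int w(x)p_\theta(x)\,dx$. On a two-point homogeneous space, the loss and the Riemannian Gaussian likelihood turn out to have exactly the same smoothness.

**Lemma 3.1.** *Let $\mathcal M$ be two-point homogeneous and $s=(m+q)/2+1$. There is $c>0$ such that, whenever $F(r)$ is a smooth function of $r^2$,*
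$$\hat F_k=(-1)^kk^{-s}\big(cF'(\pi)+o(1)\big).$$
*In particular, for the Riemannian Gaussian likelihood, the eigenvalues of $K$ satisfy $|\kappa_k(\sigma)|\asymp k^{-s}$ for large $k$. The set*
$$\Sigma=\{\sigma>0:\kappa_k(\sigma)=0\text{ for some }k\}$$
*has finitely many points in each compact subset of $(0,\infty)$, and it accumulates at $0$.*

### 3.2 Oracle-Level Denoising

Now let $\mathcal M$ be arbitrary, and consider an oracle who knows only the low frequencies of $G$. We measure the singularity of the loss at scale $r>0$ by
$$D_r(a,\theta)=d^2(a,\theta)-\operatorname*{avg}_{|u|=r}d^2(\mathrm{Exp}_au,\theta)+2\Lambda r^2 .$$
By (1) and Lipschitz continuity, $\Lambda r^2\le D_r\lesssim r+r^2$. On the circle, $D_r$ has order $r$ near the cut locus and order $r^2$ away from it. The next lemma says that the prior has little mass near the cut locus of a good action.

**Lemma 3.2.** *For all $G,x,a,\theta$ and $r>0$,*
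$$\int D_r(y,\theta)\,dy=2\Lambda r^2,\qquad \int D_r(a,\cdot)\,dG\lesssim r\big(r+\sqrt{E_x(a)}\big).$$

Although $D_r$ is defined by moving the action, it also controls the effect of moving the latent point.

**Lemma 3.3.** *There is $A_0\ge2$ such that, for every supergradient $(\xi,\zeta)$ at $(a,\theta)$ and all $|v|\le r$,*
$$|d^2(a,\mathrm{Exp}_\theta v)-d^2(a,\theta)-\langle\zeta,v\rangle|\lesssim D_{A_0r}(a,\theta).$$

**Theorem 3.4.** *Suppose that the likelihood is $C^2$, or is a smooth function of $d^2(x,\theta)$. Let $\mu$ be a finite signed measure, and let $\delta(x)$ minimize $\Phi_x^\mu$. Then for every $G$ and $N\ge1$,*
$$\mathrm{Reg}_G(\delta)\le CN^{-2}+4\int\big\|\Phi_x^\mu-\Phi_x^{\Pi_NG}\big\|_\infty\,dx .$$

The term $N^{-2}$ cannot be improved on any manifold. To state this, let
$$\mathrm{Gap}(G_0,G_1)=\inf_\delta\{\mathrm{Reg}_{G_0}(\delta)+\mathrm{Reg}_{G_1}(\delta)\}.$$

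**Theorem 3.5.** *For every likelihood and all large $N$, there are priors $G_0,G_1$ whose difference annihilates every eigenfunction of frequency at most $N$, and which satisfy*
$$\|G_0-G_1\|_{\rm TV}\lesssim N^{-1},\qquad \mathrm{Gap}(G_0,G_1)\gtrsim N^{-2}.$$
*If $\mathcal M$ is two-point homogeneous, we may also require $\|G_0-G_1\|_2\lesssim N^{q/2-1}$.*

### 3.3 Empirical-Level Denoising

Suppose that $K$ is diagonal in the basis $\phi_j$, with nonzero eigenvalues. Let $P_n$ be the empirical measure of $X_1,\dots,X_n$, and define
$$\hat g=K^{-1}\Pi_NP_n,\qquad \hat\delta(x)\in\operatorname*{arg\,min}_{a\in\mathcal M}\int d^2(a,\theta)\,p_\theta(x)\,\hat g(\theta)\,d\theta.\tag{4}$$
The function $\hat g$ is an unbiased estimator of $\Pi_NG$. It is allowed to take negative values.

**Theorem 3.6.** *Let $\mathcal M$ be two-point homogeneous, with the Riemannian Gaussian likelihood.*

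*(a) If $\sigma\notin\Sigma$, then*
$$n^{-2/(m+4)}\lesssim\mathfrak R_n\lesssim\Big(\frac{\log n}{n}\Big)^{2/(m+4)}.$$
*The upper bound is attained by (4) with $N=(n/\log n)^{1/(m+4)}$.*

*(b) If $\sigma\in\Sigma$, then $\inf_n\mathfrak R_n>0$.*

**Example 3.7.** Up to the logarithm, the rate is $n^{-2/5}$ on $\mathbb S^1$, $n^{-1/3}$ on $\mathbb S^2$, and $n^{-2/7}$ on $\mathrm{SO}(3)=\mathbb{RP}^3$. On the space $\mathbb{CP}^{k-2}$ of planar shapes with $k$ landmarks, it is $n^{-1/k}$.

Smooth likelihoods behave very differently.

**Theorem 3.8.** *Let $\mathcal M$ be arbitrary.*

*(a) If $\theta\mapsto p_\theta(x)$ is bounded in $C^{k-1,1}$ uniformly in $x$, then $\mathfrak R_n\gtrsim_k n^{-1/(k+1)}$. Thus no $C^\infty$ likelihood has a polynomial rate.*

*(b) If $p_\theta(x)$ is the kernel of $e^{-\sigma^2\Delta/2}$, then $\mathfrak R_n\asymp1/\log n$.*

*(c) If $\mathcal M=\mathbb S^m$ and $p_\theta(x)\propto\exp(\sigma^{-2}\cos d(x,\theta))$, then $\mathfrak R_n\asymp(\log\log n/\log n)^2$.*

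*The rates in (b) and (c) are attained by (4).*

Part (a) with $k=1$ gives $\mathfrak R_n\gtrsim n^{-1/2}$ for the Riemannian Gaussian on every manifold. On tori we obtain exponents that do not depend on the dimension, though they do not match.

**Proposition 3.9.** *Let $\mathcal M=(\mathbb S^1)^m$ with $m\ge2$, with the Riemannian Gaussian likelihood. If $\sigma$ lies outside the set $\Sigma$ of the circle, then $n^{-2/5}\lesssim\mathfrak R_n\lesssim n^{-3/8}(\log n)^{m-1}$.*

Since atomic priors are allowed, we can also treat deterministic points $\theta_1,\dots,\theta_n$, with empirical measure $G_n$ and independent $X_i\sim p_{\theta_i}$. The *compound regret* of possibly randomized estimates $\hat\theta_i$ is
$$\frac1n\sum_i\mathbb E\,d^2(\hat\theta_i,\theta_i)-\min_\delta R_{G_n}(\delta).$$

**Corollary 3.10.** *The bounds on $\mathfrak R_n$ in Theorems 3.6 and 3.8 and Proposition 3.9 also hold for the minimax compound regret.*

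### 3.4 Low-Noise Denoising

The constants above deteriorate as $\sigma\to0$, and that regime has its own rate. Let $\hat G$ maximize $\prod_if_H(X_i)$ over all priors $H$. Let $\hat\delta_{\rm ML}(x)$ be the Bayes denoiser for $\hat G$ if $f_{\hat G}(x)\ge1/n$, and let $\hat\delta_{\rm ML}(x)=x$ otherwise. This denoiser has no tuning parameter.

**Theorem 3.11.** *Let $\mathcal M$ be arbitrary, with the Riemannian Gaussian likelihood. For all $A>m$ and $\varepsilon>0$ there is $\sigma_0>0$ such that, if $\sigma\le\sigma_0$ and $\sigma^{-m}\le n\le\sigma^{-A}$, then*
$$\frac{\sigma^{2-m+\varepsilon}}{n}\le\mathfrak R_n\le\sup_G\mathbb E\,\mathrm{Reg}_G(\hat\delta_{\rm ML})\le\frac{\sigma^{2-m-\varepsilon}}{n}.$$

In particular, for every $k$, polynomially many observations give regret $O(\sigma^k)$ uniformly over priors. This may be compared with the $O(\sigma^5)$ bound of [10] for a fixed positive $C^1$ prior density. Thus $\inf_n\mathfrak R_n$ decays faster than any power of $\sigma$, although by Theorem 3.6(b) it need not vanish for small $\sigma$.

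## 4. Future Work

Three questions remain open. We do not know whether the logarithm in Theorem 3.6(a) is needed, and we have not closed the gap between $3/8$ and $2/5$ on tori. For the Riemannian Gaussian at fixed $\sigma$ on a general manifold, we have a lower bound but no rate. Such a rate would require control of $K^{-1}$ without the help of symmetry.

## References

1. J. Chen and Y. Wu (2026). Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
2. N. Da Costa, C. Mostajeran and J.-P. Ortega (2023). The Gaussian kernel on the circle and spaces that admit isometric embeddings of the circle. arXiv:2302.10623.
3. B. Efron (2011). Tweedie's formula and selection bias. *J. Amer. Statist. Assoc.* 106.
4. R. Gangolli (1967). Positive definite kernels on homogeneous spaces and certain stochastic processes related to Lévy's Brownian motion of several parameters. *Ann. Inst. H. Poincaré B* 3.
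5. D. Geller and I. Pesenson (2011). Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds. *J. Geom. Anal.* 21.
6. G. Glaeser (1963). Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier* 13.
7. D. Healy and P. Kim (1996). An empirical Bayes approach to directional data and efficient computation on the sphere. *Ann. Statist.* 24.
8. T. Hotz and S. Huckemann (2015). Intrinsic means on the circle: uniqueness, locus and asymptotics. *Ann. Inst. Statist. Math.* 67.
9. S. Hundrieser and T. Manole (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.
10. A. Q. Jaffe, L. V. Santoro and B. Sen (2026). Nonparametric Riemannian empirical Bayes, and denoising measurements on manifolds. arXiv:2606.11183.
11. W. Jiang and C.-H. Zhang (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* 37.
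12. B. Kang, Y. Polyanskiy and A. Teh (2026). Function estimation in the empirical Bayes setting. arXiv:2601.18689.
13. P. Kim and J.-Y. Koo (2002). Optimal spherical deconvolution. *J. Multivariate Anal.* 80.
14. H. Le and D. Barden (2014). On the measure of the cut locus of a Fréchet mean. *Bull. London Math. Soc.* 46.
15. O. Lepski, A. Nemirovski and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.
16. A. Lytchak and S. Huckemann (2025). Zero probability of the cut locus of a Fréchet mean on a Riemannian manifold. arXiv:2508.00747.
17. U. Nurgulan, S. Yoo, P. Phunyaphibarn and M. Sung (2026). RW-Flow: one-step generation on compact manifolds via Wasserstein gradient flows. arXiv:2609.39271.
18. I. Pesenson (2015). Approximations in $L_p$-norms and Besov spaces on compact manifolds. arXiv:1502.03159.
19. Y. Polyanskiy and Y. Wu (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.
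20. S. Saha and A. Guntuboyina (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. *Ann. Statist.* 48.
21. A. Tsybakov (2009). *Introduction to Nonparametric Estimation.* Springer.
22. C. Villani (2009). *Optimal Transport: Old and New.* Springer.

## Appendix A. Proofs of Results

Throughout, $r_0>0$ is fixed so that $3r_0$ is below the injectivity radius and $\nabla_a^2d^2(a,\theta)\ge I$ whenever $d(a,\theta)\le3r_0$.

### A.1 Proofs from Subsection 3.1

**Proof of Lemma 3.1.** Put $\alpha=m/2-1$, $\beta=q/2-1$ and $u=\cos(r/2)$, so that $s=\alpha+\beta+3$. The variable $y=\cos r=2u^2-1$ has density proportional to $(1-y)^\alpha(1+y)^\beta$. For $\gamma\ge0$, Rodrigues' formula and $k$ integrations by parts show that the $k$th coefficient of $u^{2\gamma}$ is
$$C_\gamma\,\frac{\gamma(\gamma-1)\cdots(\gamma-k+1)}{\Gamma(k+\alpha+\beta+\gamma+2)},$$
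where $C_\gamma>0$ does not depend on $k$. This vanishes for large $k$ if $\gamma$ is an integer. Otherwise it is asymptotic to $(-1)^kC_\gamma k^{-s+1-2\gamma}/\Gamma(-\gamma)$.

Since $r^2$ is a smooth function of $u\in[0,1]$, we can write
$$F=\sum_{j<2J}b_ju^j+u^{2J}\tilde F(u),\qquad b_1=-2F'(\pi),$$
with $\tilde F$ smooth and $J>s$ even. The remainder is a $C^J$ function of $\cos r$, and $\cos r$ is smooth on $\mathcal M$. So the remainder has coefficients $O(k^{-J})$. The term $b_1u$ therefore dominates, and $\Gamma(-1/2)<0$ gives the formula.

For the Gaussian we have $F'(\pi)<0$, and the $o(1)$ is locally uniform in $\sigma$. Hence only finitely many $\kappa_k$ can vanish on a compact set of scales. Each $\kappa_k$ is real-analytic and tends to $1$ as $\sigma\to0$, so its zeros are isolated. Finally, for any $\sigma_1>0$ we have $\kappa_k(\sigma_1)<0$ for some even $k$, and this $\kappa_k$ has a zero in $(0,\sigma_1)$. ∎

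### A.2 Proofs from Subsection 3.2

**Proof of Lemma 3.2.** The identity holds because the geodesic flow preserves Liouville measure.

For the inequality, integrate (1) with $v=0$ against $p_\theta(x)\,dG(\theta)$. This gives a vector $w$ such that, with $L=\Lambda f_G(x)$,
$$0\le E_x(\mathrm{Exp}_au)\le E_x(a)+\langle w,u\rangle+L|u|^2\quad\text{for all }u.$$
Hence $|w|^2\le4LE_x(a)$, and the right side is at most $(\sqrt{E_x(a)}+\sqrt L|u|)^2$. As $a$ is arbitrary, $\sqrt{E_x}$ is $\sqrt L$-Lipschitz. Therefore
$$\int D_r(a,\theta)p_\theta(x)\,dG(\theta)=E_x(a)-\operatorname*{avg}_{|u|=r}E_x(\mathrm{Exp}_au)+2Lr^2\le2r\sqrt{LE_x(a)}+2Lr^2 .$$
We conclude because $D_r\ge0$ and $p$ is bounded above and away from zero. ∎

**Proof of Lemma 3.3.** Since $D_{A_0r}\ge\Lambda r^2$, the case $r>r_0$ is trivial, and (1) bounds the expression from above. It remains to bound it from below when $r\le r_0$.

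Let $\theta'=\mathrm{Exp}_\theta v$, and let $(\xi',\zeta')$ be a supergradient at $(a,\theta')$. The points $(\theta,\zeta)$ and $(\theta',\zeta')$ of the tangent bundle are the images of $(a,\xi)$ and $(a,\xi')$ under one smooth map, given by the geodesic flow. So, after parallel transport of $\zeta'$ to $\theta$,
$$|\zeta-\zeta'|\le C_1\omega,\qquad\text{where }\omega=|\xi-\xi'|.$$
Applying (1) at $(a,\theta')$ gives
$$d^2(\mathrm{Exp}_au,\theta)\le d^2(a,\theta')+\langle\xi',u\rangle-\langle\zeta',v\rangle+\Lambda(|u|^2+r^2).\tag{5}$$
Taking $u=0$ yields
$$d^2(a,\theta')-d^2(a,\theta)-\langle\zeta,v\rangle\ge-C_1\omega r-\Lambda r^2 .$$
It thus suffices to show that $\omega r\le D_{A_0r}(a,\theta)$.

Insert $d^2(a,\theta')\le d^2(a,\theta)+\langle\zeta,v\rangle+\Lambda r^2$ into (5), and combine the result with (1) at $(a,\theta)$:
$$d^2(\mathrm{Exp}_au,\theta)\le d^2(a,\theta)+\min\{\langle\xi,u\rangle,\langle\xi',u\rangle\}+C_1\omega r+\Lambda(|u|^2+2r^2).$$
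The average of the minimum over $|u|=A_0r$ equals $-c_mA_0\omega r$, with $c_m>0$. Hence $D_{A_0r}\ge(c_mA_0-C_1)\omega r$ for $A_0\ge2$. Now take $A_0$ large. ∎

**Proof of Theorem 3.4.** Let $B_N=\sum_{j\ge0}8^{-j}D_{A_02^j/N}$. By Lemma 3.2,
$$N^{-2}\lesssim B_N\lesssim N^{-1},\quad\int B_N(x,\theta)\,dx\lesssim N^{-2},\quad\int B_N(a,\cdot)\,dG\lesssim N^{-2}+N^{-1}\sqrt{E_x(a)}.\tag{6}$$
Write $u_{x,a}(\theta)=d^2(a,\theta)p_\theta(x)$. We claim that
$$|u_{x,a}-\Pi_Nu_{x,a}|(\theta)\lesssim B_N(a,\theta)+B_N(x,\theta).\tag{7}$$

Fix $\theta$ and a supergradient $(\xi,\zeta)$ at $(a,\theta)$, and set
$$\psi_a(y)=d^2(a,\theta)+\chi\big(d^2(\theta,y)/r_0^2\big)\langle\zeta,\mathrm{Log}_\theta y\rangle.$$
This function is bounded in $C^2$. By Lemma 3.3, it is within $CD_{A_0r}(a,\theta)$ of $d^2(a,\cdot)$ on the ball $B(\theta,r)$, for every $r$.

Form $\tilde u$ from $u_{x,a}$ by replacing $d^2(a,\cdot)$ with $\psi_a$. For the second kind of likelihood, also replace $d^2(x,\cdot)$ with $\psi_x$. Then $\tilde u(\theta)=u_{x,a}(\theta)$, and $\|\tilde u-\Pi_N\tilde u\|_\infty\lesssim N^{-2}$ by (3). Moreover,
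$$|u_{x,a}-\tilde u|\lesssim D_{A_0r}(a,\theta)+D_{A_0r}(x,\theta)\quad\text{on }B(\theta,r).$$
By (2), $|\Pi_N(\theta,\cdot)|$ has bounded total mass, and mass $O(8^{-j})$ outside $B(\theta,2^{j-1}/N)$. Summing over dyadic annuli bounds $|\Pi_N(u_{x,a}-\tilde u)(\theta)|$ and proves (7).

Now $\Phi_x^G(a)-\Phi_x^{\Pi_NG}(a)=\int(u_{x,a}-\Pi_Nu_{x,a})\,dG$. So (6), (7) and Cauchy–Schwarz give, for *every* denoiser $\delta'$,
$$\int\big|\Phi_x^G-\Phi_x^{\Pi_NG}\big|(\delta'(x))\,dx\lesssim N^{-2}+N^{-1}\sqrt{\mathrm{Reg}_G(\delta')}.$$
Let $e$ be the integral in the statement. Apply this bound to $\delta$ and to $\delta_{\mathcal B}$, and use $\Phi_x^\mu(\delta(x))\le\Phi_x^\mu(\delta_{\mathcal B}(x))$. We obtain
$$\mathrm{Reg}_G(\delta)\le CN^{-2}+CN^{-1}\sqrt{\mathrm{Reg}_G(\delta)}+2e.$$
The middle term is at most $\frac12\mathrm{Reg}_G(\delta)+C'N^{-2}$, which finishes the proof. ∎

The lower bound needs two lemmas. Fix points $o,z$ with $d(o,z)=\operatorname{diam}\mathcal M$, and let $L=2\operatorname{diam}\mathcal M\cdot\max p$ and $C_0=2L/\min p$.

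**Lemma A.1.** *Let $G_i=(1-\epsilon)[o]+\epsilon\nu_i$ for $i=0,1$, where the $\nu_i$ are probability measures and $\epsilon\le\min(1/2,r_0/C_0)$. Suppose that vectors $b_i(x)$ of norm at most $L/2$ satisfy*
$$\big|\Phi_x^{\nu_i}(\mathrm{Exp}_ou)-\Phi_x^{\nu_i}(o)+2\langle u,b_i(x)\rangle\big|\le\eta|u|\quad\text{for all }x\text{ and }|u|\le C_0\epsilon.\tag{8}$$
*Then $\mathrm{Gap}(G_0,G_1)\ge\epsilon^2\big(c\|b_0-b_1\|_2^2-C\eta\big)$.*

*Proof.* The gap is the integral over $x$ of
$$\min(\Phi_x^{G_0}+\Phi_x^{G_1})-\min\Phi_x^{G_0}-\min\Phi_x^{G_1}.$$
Since $\Phi_x^{\nu_i}$ is $L$-Lipschitz, all three minima are attained within $C_0\epsilon$ of $o$. Let $t=(1-\epsilon)p_o(x)$. On that ball,
$$\Phi^{G_i}_x(\mathrm{Exp}_ou)-\Phi^{G_i}_x(o)=t|u|^2-2\epsilon\langle u,b_i(x)\rangle+O(\eta\epsilon^2).$$
The two quadratics and their sum are also minimized in the ball. So the integrand equals $\epsilon^2|b_0-b_1|^2/(2t)+O(\eta\epsilon^2)$. ∎

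**Lemma A.2.** *For every $\eta>0$ there is $c_\eta\in(0,1)$ with the following property. Let $\theta=\mathrm{Exp}_ov$ with $|v|\ge\frac12\operatorname{diam}\mathcal M$, and suppose that this geodesic from $o$ remains minimizing for a further length $h\le c_\eta$. Then*
$$\big|d^2(\mathrm{Exp}_ou,\theta)-|v|^2+2\langle u,v\rangle\big|\le\eta|u|\quad\text{for }|u|\le c_\eta h.$$

*Proof.* Write $c=c_\eta$, $a=\mathrm{Exp}_ou$ and $l=d(a,\theta)$, so that $|l-|v||\le ch$. Let $w$ be the unit velocity at $\theta$ of the given geodesic, and $w'$ that of a minimizing geodesic from $a$ to $\theta$.

For $y=\mathrm{Exp}_\theta(hw)$, the triangle inequality gives $d(a,y)\ge l+(1-2c)h$. On the other hand, (1) gives $d^2(a,y)\le l^2+2lh\langle w,w'\rangle+\Lambda h^2$. Hence $\langle w,w'\rangle\ge1-O(c)$.

Running the geodesic flow backwards from $\theta$, we see that the initial velocity $v'$ of the second geodesic, transported to $o$, tends to $v$ uniformly as $c\to0$. Applying (1) at $(o,\theta)$ and at $(a,\theta)$ gives
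$$-2\langle u,v'\rangle-\Lambda|u|^2\le d^2(a,\theta)-|v|^2\le-2\langle u,v\rangle+\Lambda|u|^2,$$
which proves the claim for small $c$. ∎

**Proof of Theorem 3.5.** Let $\eta$ be a small constant, and put $h=\eta/N$ and $\epsilon=c_\eta h/C_0$. We first choose probability measures $\nu_0,\nu_1$ with three properties:

- They are supported on points covered by Lemma A.2.
- They can be coupled within distance $4h$.
- The vectors $b_i(x)=\int\mathrm{Log}_o\theta\;p_\theta(x)\,d\nu_i(\theta)$ satisfy $|b_0-b_1|\ge c$ for small $h$, where $c>0$ does not depend on $\eta$.

On a general manifold, $z$ maximizes $d(o,\cdot)$. By the first variation formula, there are then two distinct minimizing geodesics from $o$ to $z$, with initial velocities $v_0\ne v_1$. Let $\nu_i$ be the point mass on the $i$th geodesic at distance $h$ from $z$. Then $b_0-b_1\to p_z(x)(v_0-v_1)$ uniformly as $h\to0$.

On a two-point homogeneous space, fix a unit vector $e$ at $o$, and let $\nu_i$ be uniform on
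$$\big\{\mathrm{Exp}_o((-1)^itw):\ \pi-2h\le t\le\pi-h,\ |w|=1,\ \langle w,e\rangle\ge\tfrac12\big\}.$$
The geodesic symmetry at $o$ provides the coupling, because $\mathrm{Exp}_o(\pi w)=\mathrm{Exp}_o(-\pi w)$. Also $\langle b_0-b_1,e\rangle\ge(\pi-2h)\min p$. These sets have volume $\asymp h^q$, so $\|\nu_i\|_2\lesssim h^{-q/2}$.

Next we match the low frequencies. Let $\rho=\Pi_N(\nu_0-\nu_1)$. It has integral zero, and the coupling together with (2) gives $\tau:=\frac12\|\rho\|_1\lesssim Nh=\eta$. Define
$$\tilde\nu_0=\frac{\nu_0+\rho_-}{1+\tau},\qquad\tilde\nu_1=\frac{\nu_1+\rho_+}{1+\tau},\qquad G_i=(1-\epsilon)[o]+\epsilon\tilde\nu_i .$$
By Lemma A.2, the $\nu_i$ satisfy (8) with $C\eta$ in place of $\eta$. So do the $\tilde\nu_i$, with the same $b_i$, because $\Phi_x^{\tilde\nu_i-\nu_i}$ is $C\eta$-Lipschitz. For small enough fixed $\eta$, Lemma A.1 gives $\mathrm{Gap}(G_0,G_1)\gtrsim\epsilon^2\asymp N^{-2}$. The other claims follow from
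$$G_0-G_1=\frac{\epsilon}{1+\tau}(I-\Pi_N)(\nu_0-\nu_1).\qquad∎$$

### A.3 Proofs from Subsection 3.3

We use two standard bounds. First, for the estimator (4),
$$\Phi_x^{\hat g}(a)=\frac1n\sum_iW_{x,a}(X_i),\qquad W_{x,a}=K^{-1}\Pi_Nu_{x,a}.$$
Suppose that $\|W_{x,a}\|_2^2$ and $\|W_{x,a}\|_\infty$ are $O(V)$, where $1\le V\le n/\log n$. Suppose also that $N$ and $\|K^{-1}\Pi_N\|_{L^2\to L^2}$ are at most polynomial in $n$. Then $a\mapsto W_{x,a}$ is Lipschitz in sup norm with a polynomial constant. Bernstein's inequality on a net of polynomial size gives
$$\sup_x\mathbb E\big\|\Phi_x^{\hat g}-\Phi_x^{\Pi_NG}\big\|_\infty\lesssim\sqrt{V\log n/n}.\tag{9}$$

Second, mixture densities are bounded away from zero, so squared $L^2$ distance controls chi-squared divergence. Le Cam's two-point argument [21, Chapter 2] then gives
$$\|f_{G_0}-f_{G_1}\|_2^2\lesssim1/n\quad\Longrightarrow\quad\mathfrak R_n\gtrsim\mathrm{Gap}(G_0,G_1).\tag{10}$$

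**Proof of Theorem 3.6.** *(a), upper bound.* Let $u$ be either $d^2(a,\cdot)$ or $p_\cdot(x)$. By Lemma 3.1, for $T\ge1$,
$$\|u-\Pi_Tu\|_2^2\lesssim\sum_{k\gtrsim T}k^{m-1-2s}\lesssim T^{m-2s}.$$
Both functions and their approximations are uniformly bounded. So their product $u_{x,a}$ is within $CT^{m/2-s}$, in $L^2$, of the product of the approximations. The latter has frequencies at most $CT$. Hence the part of $u_{x,a}$ with frequencies in $[T,2T)$ has norm $O(T^{m/2-s})$.

Since $\sigma\notin\Sigma$, the operator $K^{-1}$ has norm $O(T^s)$ on frequencies at most $2T$. Summing over dyadic $T\le2N$ gives $\|W_{x,a}\|_2^2\lesssim N^m$, and therefore $\|W_{x,a}\|_\infty\lesssim N^m$. Theorem 3.4 and (9) now yield
$$\mathbb E\,\mathrm{Reg}_G(\hat\delta)\lesssim N^{-2}+\sqrt{N^m\log n/n},$$
and the stated $N$ balances the two terms.

*(a), lower bound.* For the priors of Theorem 3.5, Lemma 3.1 gives
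$$\|f_{G_0}-f_{G_1}\|_2\lesssim N^{-s}N^{q/2-1}=N^{-(m+4)/2}.$$
Take $N=n^{1/(m+4)}$ and apply (10).

*(b).* Suppose that $\kappa_k(\sigma)=0$. Put $\phi=\varphi_k(d(z,\cdot))$, and define
$$d\nu_i=(1+(-1)^i\phi)\,d\theta,\qquad G_i=(1-\epsilon)[o]+\epsilon\nu_i.$$
Then $f_{G_0}=f_{G_1}$. Let $b_i(x)=\int\mathrm{Log}_o\theta\;p_\theta(x)\,d\nu_i(\theta)$. The cut locus is a null set, so dominated convergence gives (8) with $\eta\to0$ as $\epsilon\to0$. By Lemma A.1 and (10), it suffices to show that $b_0-b_1=2K(\phi\,\mathrm{Log}_o)$ is nonzero.

By Lemma 3.1, $\ker K$ is a finite sum of eigenspaces, so it consists of smooth functions. The function $\phi\,\mathrm{Log}_o$ is continuous off the cut locus. Writing $z=\mathrm{Exp}_o(\pm\pi e)$, we see that it has the two limits $\pm\pi e$ at $z$. Hence its components cannot all lie in $\ker K$. ∎

**Proof of Theorem 3.8.** *Lower bounds.* Let $\mu=G_0-G_1$ come from Theorem 3.5. In each case we choose $N$ so that (10) applies, which gives $\mathfrak R_n\gtrsim N^{-2}$.

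In (a), $\mu$ annihilates $\Pi_{N/2}\,p_\cdot(x)$. So (3) gives $\|f_\mu\|_\infty\lesssim N^{-k-1}$, and we take $N=n^{1/(2k+2)}$.

In (b),
$$\|f_\mu\|_2\le e^{-\sigma^2N^2/4}\|e^{-\sigma^2\Delta/4}\mu\|_2\lesssim e^{-\sigma^2N^2/4},$$
and we take $N^2=2\sigma^{-2}\log n$.

In (c), the eigenvalues of $K$ are ratios of modified Bessel functions,
$$\kappa_k=\frac{I_{k+(m-1)/2}(\sigma^{-2})}{I_{(m-1)/2}(\sigma^{-2})}=e^{-(1+o(1))k\log k}.$$
So $\|f_\mu\|_2^2\lesssim\sum_{k\ge N-m}d_k\kappa_k^2\lesssim e^{-N\log N}$, and we take $N=2\log n/\log\log n$.

*Upper bounds.* Take $N^2=\log n/(8\sigma^2)$ in (b), and $N=\log n/(10\log\log n)$ in (c). In both cases $\|K^{-1}\Pi_N\|_{L^2\to L^2}\le n^{1/4}$, so (9) holds with $V=n^{1/2}$. Theorem 3.4 gives expected regret $O(N^{-2})$. ∎

**Proof of Proposition 3.9.** For the lower bound, take products of the two priors on the circle with a fixed prior on the other coordinates. The loss is additive over coordinates, so the gap is unchanged, and the extra coordinates carry no information.

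For the upper bound, define $Q_0=\Pi_1$ and $Q_k=\Pi_{2^k}-\Pi_{2^{k-1}}$ on the circle. In (4), replace $\Pi_N$ by the hyperbolic cross operator
$$\Pi=\sum_{|\mathbf k|\le J}Q_{k_1}\otimes\cdots\otimes Q_{k_m},\qquad|\mathbf k|=k_1+\dots+k_m,\quad 2^J\asymp n^{1/4}.$$
This is a bounded Fourier multiplier supported on $V\asymp2^JJ^{m-1}$ frequencies.

The function $u_{x,a}$ is a sum of $m$ products of univariate functions. Each factor is Lipschitz with derivative of bounded variation, so its Fourier coefficients are $O((1+|k|)^{-2})$. Since $s=2$ on the circle, $W_{x,a}$ has bounded Fourier coefficients. Thus (9) holds, with right side $O(n^{-3/8}(\log n)^{m/2})$.

For the bias, put $\beta_0=1$ and $\beta_k=B_{2^k}+B_{2^{k-1}}$ on the circle. Consider the product containing $d^2(a_1,\theta_1)$; the others are handled in the same way. By the proof of (7), its $\mathbf k$th block is bounded by a constant times
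$$\big(\beta_{k_1}(a_1,\theta_1)+\beta_{k_1}(x_1,\theta_1)\big)\prod_{i\ge2}\beta_{k_i}(x_i,\theta_i).$$
Set $a=\delta(x)$ for an arbitrary denoiser $\delta$, and integrate against $dG(\theta)\,dx$. By (6), the term without $a_1$ contributes $O(4^{-|\mathbf k|})$.

For the other term, let $h=2^{-k_1}$ and $H=2^{-(k_2+\dots+k_m)}$. Bounding its first factor by $Ch$ gives $O(hH^2)$. Alternatively, bound the remaining factors by $CH$, and apply the proof of Lemma 3.2 to the nonnegative function $a_1\mapsto E_x(a)$. This gives $O\big(hH(h+\sqrt{\mathrm{Reg}_G(\delta)})\big)$. Since $\min(h,H)\le\sqrt{hH}$, the block contributes
$$O\Big(2^{-3|\mathbf k|/2}+2^{-|\mathbf k|}\sqrt{\mathrm{Reg}_G(\delta)}\Big).$$
Sum over $|\mathbf k|>J$ and argue as at the end of the proof of Theorem 3.4. The bias contributes $O(J^{m-1}2^{-3J/2}+J^{2m-2}4^{-J})$ to the regret, as required. ∎

**Proof of Corollary 3.10.** For the upper bounds, assign each index independently and uniformly to one of two sets $S_0,S_1$. Build $\hat\delta_b$ as before, with $P_n$ replaced by $\frac2n\sum_{i\in S_b}[X_i]$. This measure is a sum of independent terms and has mean $f_{G_n}$. So (9) still holds, and $\mathbb E\,\mathrm{Reg}_{G_n}(\hat\delta_b)$ obeys the same bounds.

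For $i\in S_b$, set $\hat\theta_i=\hat\delta_{1-b}(X_i)$. With $H_b=\frac2n\sum_{i\in S_b}[\theta_i]$, the average risk is
$$\frac12\sum_b\mathbb E\int\Phi_x^{H_b}(\hat\delta_{1-b}(x))\,dx.$$
Hoeffding's inequality on a net gives $\mathbb E\|\Phi_x^{H_b}-\Phi_x^{G_n}\|_\infty\lesssim\sqrt{\log n/n}$, which is smaller than each of the claimed upper bounds.

For the lower bounds we use the usual reduction (see [19]). If the $\theta_i$ are drawn independently from $G$, then $\mathbb E\min_\delta R_{G_n}(\delta)\le\min_\delta R_G(\delta)$. So the minimax compound regret is at least $\mathfrak R_{n-1}$. ∎

### A.4 Proofs from Subsection 3.4

Fix $\eta\in(0,1/2)$, and integers $k\ge2A+2$ and $J\ge(m+k)/\eta$. Constants now depend only on $\mathcal M,A,\eta$, and $\sigma$ is small. We write $O(\sigma^\infty)$ for terms that are uniformly smaller than every power of $\sigma$. Put
$$r_-=\sigma^{1+\eta},\qquad r_+=\sigma^{1-\eta}.$$
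The normalizing constant of $p_\theta$ is $\asymp\sigma^m$ uniformly in $\theta$ [10, Appendix A]. Hence $p_\theta(x)=O(\sigma^\infty)$ whenever $d(x,\theta)\ge r_+$.

**Proof of Theorem 3.11, upper bound.** For a prior $H$, write $\mathsf h^2=\int(\sqrt{f_G}-\sqrt{f_H})^2$.

*Step 1: local polynomial approximation.* Let $\tilde p_\theta(x)=\chi(d^2(x,\theta)/r_0^2)\,p_\theta(x)$, and define $\tilde f_H$ accordingly. Then $\tilde p_\theta=p_\theta+O(\sigma^\infty)$, and the derivatives of $\tilde p_\theta$ of order $j$ in $x$ are $O(\sigma^{-m-j})$.

Work in normal coordinates at $x$. On $B(x,r_-)$, the density $f_H$ is within $C\sigma^{-m+\eta J}\le C\sigma^k$ of the Taylor polynomial of $\tilde f_H$ of degree $J-1$. Let $T(x)^2$ be the average of $(f_G-f_H)^2$ over this ball. Equivalence of norms on polynomials of bounded degree gives
$$r_-^{|\alpha|}\,|\partial^\alpha(\tilde f_G-\tilde f_H)(x)|\lesssim T(x)+\sigma^k,\qquad|\alpha|<J.\tag{11}$$

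Let $w=f_G+f_H+\sigma^k$. Almost everywhere,
$$|\nabla p_\theta|\le\sigma^{-2}d(\cdot,\theta)\,p_\theta\le p_\theta/r_-+O(\sigma^\infty).$$
So $\log w$ is $(C/r_-)$-Lipschitz, and Fubini's theorem gives
$$\int T^2/w\lesssim\int(f_G-f_H)^2/w\lesssim\mathsf h^2.\tag{12}$$

*Step 2: the Hellinger rate.* Cover $\mathcal M$ by $O(r_-^{-m})$ balls of radius $r_-$, and discretize the polynomials from Step 1. This splits the mixture densities into $\mathcal N$ cells of sup-norm diameter $C\sigma^k$, with $\log\mathcal N\lesssim r_-^{-m}\log(1/\sigma)$.

Suppose a cell contains some $f_H$ with $\mathsf h^2>t$. If it also contains $f_{\hat G}$, then $\prod_i(f_H+C\sigma^k)(X_i)/f_G(X_i)\ge1$. By Markov's inequality for the square root of this product, that event has probability at most
$$(1-t/2+C\sigma^{k/2})^n\lesssim e^{-nt/2}.$$
A union bound shows that, for $H=\hat G$,
$$\mathbb E\,\mathsf h^2\lesssim r_-^{-m}\log(1/\sigma)/n.\tag{13}$$

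*Step 3: a Tweedie formula to all orders.* Let $\theta=\mathrm{Exp}_xv$ with $|v|\le r_0$. Since $\nabla_xd^2(x,\theta)=-2v$, the chain rule in normal coordinates at $x$ gives
$$\sigma^{2|\alpha|}\partial^\alpha p_\theta(x)=\big(v^\alpha+\sigma^2e_\alpha(v)\big)p_\theta(x).$$
Here $e_\alpha$ and each of its derivatives are bounded uniformly in $x$ and $\sigma$.

Let $\psi(v)$ range over a bounded set of smooth functions. Expand $\psi$ at $0$, and use $|v|^Jp_\theta(x)\lesssim\sigma^{J-m}\le\sigma^k$. This yields
$$\psi(v)p_\theta(x)=\sum_{|\alpha|<J}\frac{\partial^\alpha\psi(0)}{\alpha!}\sigma^{2|\alpha|}\partial^\alpha p_\theta(x)+\sigma^2\psi_1(v)p_\theta(x)+O(\sigma^k),$$
where $\psi_1$ is a bounded linear combination of the $e_\alpha$. Apply the same identity to $\psi_1$, and repeat $J$ times. We obtain
$$\mathbf 1\{d(x,\theta)\le r_0\}\,\psi(v)p_\theta(x)=\sum_{|\alpha|<J}c_\alpha\sigma^{2|\alpha|}\partial^\alpha\tilde p_\theta(x)+O(\sigma^k),\tag{14}$$
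where the $c_\alpha=O(1)$ do not depend on $\theta$, and $c_0=\psi(0)+O(\sigma^2)$. This holds for all $\theta$, because the sum is $O(\sigma^\infty)$ when $d(x,\theta)>r_0$.

Let $\Psi^H_x$ be the integral $\Phi^H_x$ restricted to $d(x,\theta)\le r_0$, so that $\Psi_x^H=\Phi_x^H+O(\sigma^\infty)$. For $a\in B(x,3r_+)$, apply (14) to the components of $\psi=\nabla_ad^2(a,\theta)$, which satisfy $|\psi(0)|\le6r_+$. Integrate against $G-H$, and use (11) together with $\sigma^2/r_-=r_+$:
$$\sup_{B(x,3r_+)}|\nabla(\Psi_x^G-\Psi_x^H)|\le\Gamma(x):=C\big(r_+T(x)+\sigma^k\big).\tag{15}$$

*Step 4: the regret.* Take $H=\hat G$, and let $a_G,a_H$ minimize $\Phi_x^G,\Phi_x^H$. If $f_G(x)\ge\sigma^k$, the posterior second moment about $x$ is at most $r_+^2+O(\sigma^\infty)$. Minkowski's inequality then gives $a_G\in B(x,3r_+)$. The same holds for $H$. Since $1/n\ge\sigma^k$, we always have $\hat\delta_{\rm ML}(x)\in B(x,3r_+)$.

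Let $U=\{f_G\ge\sigma^k,\ f_H\ge1/n\}$. For $x\in U$, put $t=d(a_G,a_H)$ and
$$S=\big[\Phi^G_x(a_H)-\Phi_x^G(a_G)\big]+\big[\Phi_x^H(a_G)-\Phi_x^H(a_H)\big]\ \ge\ E_x(a_H).$$
The ball $B(x,3r_+)$ is convex, so (15) gives $S\le\Gamma t+O(\sigma^\infty)$.

On this ball, the Hessian of $\Psi_x^G$ is at least $f_G(x)-O(\sigma^\infty)$. The midpoint of $a_G$ and $a_H$ is no better than $a_G$, so the first bracket is at least $f_G(x)t^2/4-O(\sigma^\infty)$. The second bracket is treated in the same way, and hence $S\ge cwt^2-O(\sigma^\infty)$. Writing $S=2S-S$ and combining the two bounds,
$$S\le2\Gamma t-cwt^2+O(\sigma^\infty)\le\frac{\Gamma^2}{cw}+O(\sigma^\infty).$$
By (12), the set $U$ contributes $O(r_+^2\mathsf h^2+\sigma^k)$ to the regret.

Off $U$ we use $E_x(\hat\delta_{\rm ML}(x))\le16r_+^2f_G(x)+O(\sigma^\infty)$. Since $f_G\le2f_H+2(\sqrt{f_G}-\sqrt{f_H})^2$, we have $\int_{U^c}f_G\le\sigma^k+2/n+2\mathsf h^2$. Altogether, by (13),
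$$\mathbb E\,\mathrm{Reg}_G(\hat\delta_{\rm ML})\lesssim r_+^2\Big(\mathbb E\,\mathsf h^2+\frac1n\Big)+\sigma^k\lesssim\frac{\sigma^{2-m-(m+2)\eta}\log(1/\sigma)}{n}.$$
Choose $\eta<\varepsilon/(m+2)$. ∎

**Proof of Theorem 3.11, lower bound.** Choose $L\asymp r_+^{-m}$ points $y_l$ that are $3r_+$-separated, and points $y_l'$ with $d(y_l,y'_l)=\sigma$. Let $\tau^2=L/n$, which is at most $1/4$ for small $\sigma$. For $\omega\in\{\pm1\}^L$, define
$$G_\omega=\frac1{2L}\sum_l\big((1+\omega_l\tau)[y_l]+(1-\omega_l\tau)[y'_l]\big).$$

For $x\in B(y_l,\sigma)$, the numbers $P=p_{y_l}(x)$ and $P'=p_{y'_l}(x)$ are $\asymp\sigma^{-m}$, and all other atoms contribute $O(\sigma^\infty)$. The Fréchet mean of two atoms lies on a minimizing geodesic between them. Hence
$$\min\Phi_x^{G_\omega}=F(\omega_l\tau)+O(\sigma^\infty),\qquad F(t)=\frac{\sigma^2}{2L}\,\frac{PP'(1-t^2)}{P(1+t)+P'(1-t)}.$$
Direct differentiation gives $F''\le-c\sigma^{2-m}/L$ on $[-\frac12,\frac12]$.

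Suppose that $\omega,\omega'$ differ only in coordinate $l$. At such an $x$, the excess losses of any action under $G_\omega$ and $G_{\omega'}$ sum to at least
$$2F(0)-F(\tau)-F(-\tau)-O(\sigma^\infty)\gtrsim\sigma^{2-m}/n.$$
Over $B(y_l,\sigma)$ this integrates to at least $c\sigma^2/n$. The chi-squared divergence between $G_\omega$ and $G_{\omega'}$ is $O(\tau^2/L)=O(1/n)$, and the same bound holds for their mixtures. The $L$ balls are disjoint, so Assouad's lemma [21, Chapter 2] gives
$$\mathfrak R_n\gtrsim L\sigma^2/n\asymp\sigma^{2-m+m\eta}/n.$$
Choose $\eta<\varepsilon/m$. ∎
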